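\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathbb R^N_+}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\mz}{\setminus\{0\}}

\title{\bf Removability and classification of isolated boundary singularities for an equation with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the nonnegative solutions of $-\Delta u+u^p-M|\nabla u|^q=0$ in a bounded smooth domain which vanish on the boundary except at one point, for all $p>1$, $q>1$ and $M>0$. We give necessary and sufficient conditions for the point to be removable, in the weak sense and in the classical sense. When singular solutions exist, we prove that they form a totally ordered one-parameter family and we determine their behaviour at the singular point.
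\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35J75, 35B40, 35B05.\smallskip

\noindent{\it Keywords:} Elliptic equations, boundary singularities, removability, separable solutions, nodal domains, gradient estimates.

\tableofcontents

\section{Introduction}

This article deals with the equation
\begin{equation}\label{E}
\CL u:=-\Delta u+|u|^{p-1}u-M|\nabla u|^q=0
\end{equation}
in a bounded smooth domain $\Om\subset\R^N$, $N\geq2$. The only assumptions on the parameters are $p>1$, $q>1$ and $M>0$. We suppose that $0\in\pa\Om$, with inward normal $e_N$, and we study the set
$$
\CS=\left\{u\in C^2(\Om)\cap C^1(\overline\Om\mz):\ u\geq0,\ \CL u=0\text{ in }\Om,\ u=0\text{ on }\pa\Om\mz\right\}.
$$
Three critical values and three blow-up exponents enter the discussion:
$$
p_c=\frac{N+1}{N-1},\quad q_c=\frac{N+1}{N},\quad q_*=\frac{2p}{p+1},\qquad
\alpha=\frac2{p-1},\quad\beta=\frac{2-q}{q-1},\quad\gamma=\frac q{p-q}\ \ (q<p).
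$$
When $q<2$ we put $\kappa=\min\{\alpha,\beta\}$ and $T_\ell[u](x)=\ell^\kappa u(\ell x)$. This transformation multiplies the absorption by $\ell^{(p-1)(\alpha-\kappa)}$ and the source by $\ell^{(q-1)(\beta-\kappa)}$. As $\ell\to0$ it leads to the limit problem
\begin{equation}\label{E0}
\CL_0U:=-\Delta U+a_0|U|^{p-1}U-b_0|\nabla U|^q=0\ \text{ in }\HS,\qquad U=0\ \text{ on }\pa\HS\mz,
\end{equation}
where $(a_0,b_0)$ is $(1,0)$, $(1,M)$ or $(0,M)$ according as $q<q_*$, $q=q_*$ or $q>q_*$. The function $U_\om(r,\sigma)=r^{-\kappa}\om(\sigma)$ solves \eqref{E0} if
\begin{equation}\label{prof}
\begin{aligned}
-\Delta'\om+\kappa(N-2-\kappa)\om+a_0\om^p-b_0\left(\kappa^2\om^2+|\nabla'\om|^2\right)^{q/2}&=0&&\text{in }S^{N-1}_+,\\
\om&=0&&\text{on }\pa S^{N-1}_+.
\end{aligned}
\end{equation}
A nonnegative classical solution of \eqref{prof} will be called a {\it profile}. If $q_*<q<p$ there is a second possible balance, the eikonal equation $u^p=M|\nabla u|^q$, with the radial solution
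\begin{equation}\label{eik}
E(x)=\om_0|x|^{-\gamma},\qquad \om_0=(M\gamma^q)^{\frac1{p-q}}.
\end{equation}
In that range $\beta<\alpha<\gamma$ and $p\gamma=q(\gamma+1)>\gamma+2$.\medskip

For $M=0$ the set $\CS$ was determined by Gmira and V\'eron \cite{GV}. Equations in which the gradient term is an absorption were treated by Nguyen-Phuoc and V\'eron \cite{NV} and by Marcus and Nguyen \cite{MN}. The case $M>0$ was taken up by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}, who considered two forms of removability. Set $\rho(x)={\rm dist}(x,\pa\Om)$ and $L^s_\rho(\Om)=L^s(\Om;\rho\,dx)$.\smallskip

\noindent(W) Every $u\in\CS$ satisfies $u\in L^1(\Om)\cap L^p_\rho(\Om)$, $|\nabla u|\in L^q_\rho(\Om)$ and
$$
\int_\Om\left(-u\Delta\zeta+(u^p-M|\nabla u|^q)\zeta\right)dx=0
$$
for all $\zeta\in C^1(\overline\Om)$ vanishing on $\pa\Om$ with $\Delta\zeta\in L^\infty(\Om)$.\smallskip

\noindent(R) $\CS=\{0\}$.\smallskip

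\noindent Their main result \cite[Theorem 1.1]{BGV} states that (W) holds if $p\geq p_c$, $q\leq q_*$ and $(p,q)\neq(p_c,q_c)$, and that (R) holds if in addition $q<q_*$ or
$$
M<m^{**}:=(p+1)\left(\frac{(N-1)p-(N+1)}{2p}\right)^{\frac p{p+1}}.
$$
Neither condition is necessary. Our first theorem gives the exact range of each property.

\begin{theorem}\label{T1}
Let $p>1$, $q>1$ and $M>0$.\smallskip

\noindent 1- Property {\rm(W)} holds if and only if one of the following conditions is satisfied:\smallskip

(i) $p\geq p_c$ and $q<\dfrac{(N+1)p}{N+1+p}$,\qquad (ii) $q\geq\max\{p,q_c\}$,\qquad (iii) $q>2$.\smallskip

\noindent 2- Property {\rm(R)} holds if and only if one of the following conditions is satisfied:\smallskip

(iv) $p\geq p_c$ and $q<q_*$,\qquad (v) $p>p_c$, $q=q_*$ and $M<M^*$,\qquad (vi) $q>2$.\smallskip

\noindent Here $M^*=M^*(N,p)$ is the least value of $M$ for which there exists a positive profile, and $m^{**}<M^*<\infty$.
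\end{theorem}

For $p>p_c$ the bound in (i) is larger than $q_*$, and for $p>2p_c$ property (W) holds for every $q>1$. Theorem \ref{T1} comes from a description of the whole of $\CS$. Its central point is that two solutions never cross.

\begin{theorem}\label{T2}
Let $p>1$, $q>1$, $M>0$ and $x_0\in\Om$. Any two distinct elements of $\CS$ are strictly ordered in $\Om$. The map $u\mapsto u(x_0)$ is a bijection from $\CS$ onto\smallskip

(i) $\{0\}$, under the conditions of Theorem \ref{T1}-2,

(ii) $[0,\infty)$, if $p\leq q\leq2$,

(iii) an interval $[0,\overline u(x_0)]$, where $\overline u>0$ is the maximal solution, in all the other cases.
\end{theorem}

The last theorem lists the possible singularities. We set $P(x)=x_N|x|^{-N}$. Limits of rescaled functions are taken in $C^1_{loc}(\overline{\HS}\mz)$ after flattening the boundary (see Section 2.1).

\begin{theorem}\label{T3}
If $u\in\CS$ is positive, exactly one of the following situations occurs.\smallskip

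\noindent(i) $q_*<q<p$, $q\leq 2$, $u=\overline u$, and $|x|^\gamma u(x)\to\om_0$ as $x\to0$ non-tangentially.\smallskip

\noindent(ii) $q<2$, and $T_\ell[u]\to U_\om$ as $\ell\to0$ for some positive profile $\om$.\smallskip

\noindent(iii) $p<p_c$, $q<q_c$, and $\ell^{N-1}u(\ell\,\cdot)\to kP$ for some $k>0$.\smallskip

\noindent(iv) $p\leq p_c$, $q=q_c$, and $\ell^{N-1}|\ln\ell|^Nu(\ell\,\cdot)\to(N/B)^NP$, where
\begin{equation}\label{B}
B=\frac{2M}{|S^{N-1}|}\int_{S^{N-1}_+}\sigma_N|\nabla P|^qdS .
\end{equation}
(v) $q=2$, and $\ell^{N-1}\left(e^{Mu(\ell\,\cdot)}-1\right)\to kP$ for some $k>0$.\smallskip

\noindent Furthermore, if $\max\{q_*,q_c\}<q<2$ there is exactly one positive profile, and (ii) holds for every positive $u\in\CS$ other than the one in (i). If $q_*<q\leq q_c$ there is no positive profile.
\end{theorem}

Solutions of types (i)--(iii) are constructed in \cite{BGV} in parts of these ranges, in several cases only for domains which are flat enough at $0$. The uniqueness results there assume the asymptotic behaviour and concern the half-space, or starshaped domains which are flat near $0$. Here nothing is assumed on the behaviour of $u$ or on the shape of $\Om$. The last part of Theorem \ref{T3} also provides, in every bounded smooth domain, boundary singularities of order $|x|^{-\beta}$, as asked in Problem 2 of \cite{BGV}. For radial solutions with an interior singularity, an analogous list of behaviours is obtained in \cite{BGV2}. We do not obtain a closed formula for $M^*$, and we do not count the profiles when $q=q_*$.\medskip

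The main difficulty is that \eqref{E} has no natural energy, and that a multiple of a solution is in general neither a subsolution nor a supersolution. We use instead that the blow-up limits are axially symmetric, and we compare one of them with a {\it vertical translate} of another. The nodal pattern of the difference in the meridian plane is rigid. This gives the convergence to a profile and a Liouville theorem for the linearized equation, from which the ordering follows. Planar nodal arguments based on directional derivatives have a long history, see Payne \cite{Pa} and Cabr\'e and Chanillo \cite{CC}, and the convergence proof is in the spirit of Matano \cite{Ma}. For $q>q_*$ we also use Bernstein's method in the form given by Lions \cite{Li}, a doubling argument as in \cite{PQS}, and the convexity of the gradient term as in Lasry and Lions \cite{LL}.

The letters $C$ and $c_j$ denote positive constants, and $C$ may change from line to line.

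\section{Estimates near a boundary singularity}

\subsection{Preliminaries}

Throughout, $L$ denotes a linear operator
\begin{equation}\label{L}
L=-\Delta+b\cdot\nabla+c,\qquad c\geq0,
\end{equation}
whose coefficients are locally bounded away from the origin. The difference $w$ of two nonnegative solutions $u_0,u_1$ of \eqref{E} satisfies $Lw=0$ with the locally H\"older continuous coefficients
\begin{equation}\label{bc}
b=-qM\int_0^1|\nabla u_t|^{q-2}\nabla u_t\,dt,\qquad c=p\int_0^1u_t^{p-1}dt,\qquad u_t=(1-t)u_0+tu_1 .
\end{equation}
The same is true for \eqref{E0}, and with inequalities for subsolutions and supersolutions. Hence the comparison principle, the strong maximum principle and Hopf's lemma apply. In particular, if $w$ is the difference of two elements of $\CS$, then
$$
m_w(r):=\max\{|w(x)|:x\in\overline\Om,\ |x|=r\}
$$
is nonincreasing, and $w\geq0$ on $\Om\cap\pa B_r$ implies $w\geq0$ in $\Om\setminus B_r$.

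Fix a smooth local diffeomorphism $\Phi$ with $\Phi(0)=0$ and $D\Phi(0)=I$ which maps $\HS$ onto $\Om$ near $0$. For functions $v_\ell$ defined in $\ell^{-1}\Om$, we write $v_\ell\to V$ if $v_\ell(\ell^{-1}\Phi(\ell\,\cdot))\to V$ in $C^1_{loc}(\overline{\HS}\mz)$. We shall use three classical facts.\smallskip

\noindent(F1) If $q\leq2$, the Dirichlet problem for \eqref{E} in a bounded smooth domain, with $C^{2,\tau}$ data, has a unique classical solution \cite{AC}. A local bound on a solution gives local H\"older bounds on its derivatives up to order two, up to any smooth part of the boundary where it vanishes \cite[Chapter 4]{LU}. These bounds are uniform when the coefficients of the two nonlinear terms remain bounded.\smallskip

\noindent(F2) A positive solution of a linear equation \eqref{L} with bounded coefficients, which vanishes on a smooth part of the boundary, is bounded up to that part, locally, by a constant times its value at a fixed interior point \cite{BCN}. Consequently, let $w>0$ solve $Lw=0$ in $\Om$ or in $\HS$ and vanish on the boundary except at $0$, with $|x||b|+|x|^2c$ bounded. Then $w(\ell\,\cdot)/w(\ell e_N)$ is relatively compact as $\ell\to0$. Each limit $V$ is a strong solution of an equation of the form \eqref{L}, so that $V>0$ in $\HS$ and $\pa_NV>0$ on $\pa\HS\mz$.\smallskip

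\noindent(F3) Let $v\in C^2(\Om)\cap C(\overline\Om\mz)$ be nonnegative, vanish on $\pa\Om\mz$ and satisfy $(\Delta v)_+\in L^1_\rho(\Om)$. Then $\Delta v\in L^1_\rho(\Om)$ and
\begin{equation}\label{rep}
v=\mathbb G_\Om[-\Delta v]+kP_\Om,\qquad k=\lim_{\ep\to0}\int_{\{\rho=\ep\}}v\,dS,
\end{equation}
where $\mathbb G_\Om$ is the Green operator and $P_\Om$ the Poisson kernel with pole $0$. This is the Riesz--Herglotz representation of the superharmonic function $v+\mathbb G_\Om[(\Delta v)_+]$, together with the fact that the integral of a Green potential over $\{\rho=\ep\}$ tends to $0$, see \cite[Chapter 1]{MV}. If $v(x)=o(|x|^{1-N})$ then $k=0$, as is seen by integrating \eqref{rep} over $\{\rho=\ep\}\cap B_{2\ep}$.

\subsection{A priori estimates}

For large $n$ we fix smooth domains $\Om_n$ with $\Om\setminus B_{1/n}\subset\Om_n\subset\Om$ and $0\notin\overline{\Om_n}$. The first estimate is \cite[Theorem 2.1]{BGV}, with the sharp constant when $q>q_*$.

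\begin{lemma}\label{KO}
Let $q<p$, $q\leq2$ and $s=\max\{\alpha,\gamma\}$. Then $\CS$ has a largest element $\overline u$, and $\overline u\leq C|x|^{-s}$. If $q>q_*$, then $\limsup_{x\to0}|x|^\gamma\overline u(x)\leq\om_0$.

Moreover, if $V\in C^2((\overline\Om\cap\overline B_R)\mz)$ satisfies $\CL V\leq0$ in $\Om\cap B_R$ and $V\leq0$ on $(\pa\Om\cap B_R)\mz$, then $\overline u\geq V-C$ in $\Om\cap B_R$.
\end{lemma}

\begin{proof}
For $\delta>0$ and $t=|x|-\delta>0$ we have
$$
\CL(At^{-s}+A')\geq A^pt^{-ps}+A'^p-As(s+1)t^{-s-2}-M(As)^qt^{-q(s+1)}.
$$
Since $ps\geq\max\{s+2,q(s+1)\}$, this is nonnegative if $A$ and then $A'$ are large. If $q>q_*$, any $A>\om_0$ is suitable. Thus any solution in $\Om\setminus\overline B_\delta$ which is continuous up to the boundary and vanishes on $\pa\Om\setminus B_\delta$ is at most $A(|x|-\delta)^{-s}+A'$. Letting $\delta\to0$ gives the bounds, uniformly on $\CS$.

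Let $u_n$ solve \eqref{E} in $\Om_n$ with smooth boundary data which vanish outside $B_{2/n}$ and dominate all the elements of $\CS$. By the above bound and (F1), a subsequence converges to an element $\overline u$ of $\CS$, which is the largest one. If the data also dominate $V$, then $u_n\geq V-\max_{\overline\Om\cap\pa B_R}V_+$ in $\Om_n\cap B_R$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{Bern}
Let $q>q_*$ and $K>M^{-1/q}$. There exists $C$ such that every nonnegative solution of \eqref{E} in $\Om$ satisfies
\begin{equation}\label{G}
|\nabla u|\leq Ku^{\frac pq}+C\rho^{-\frac1{q-1}}.
\end{equation}
\end{lemma}

\begin{proof}
By Schauder theory $u\in C^3(\Om)$. Fix $K_1\in(M^{-1/q},K)$ and set
$$
z=|\nabla u|^2,\quad m=\tfrac{2p}q,\quad\phi=K_1^2(1+u)^m,\quad\CA=\Delta+qM|\nabla u|^{q-2}\nabla u\cdot\nabla .
$$
Then $\CA u=u^p+(q-1)Mz^{q/2}$ and
$$
\CA z=2|D^2u|^2+2pu^{p-1}z\geq\tfrac2N\left(Mz^{q/2}-u^p\right)^2 .
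$$
On $\{z\geq\phi\}$ we have $u^p\leq K_1^{-q}z^{q/2}$ with $K_1^{-q}<M$, hence $\CA z\geq2c_1z^q$. On the same set $1\leq1+u\leq Cz^{1/m}$, so that
$$
\CA\phi\leq C(1+u)^{m-1}z^{\frac q2}+C(1+u)^{m-2}z\leq Cz^{\frac q2+(1-\frac1m)_+}+Cz^{1+(1-\frac2m)_+}.
$$
The condition $q>q_*$ means $1-\frac1m<\frac q2$. Both exponents are therefore less than $q$, and $\CA(z-\phi)\geq c_1z^q$ on $\{z\geq\phi+c_2\}$ if $c_2$ is large.

Let $a\in\Om$, $R=\rho(a)/2$, $h=R(R^2-|x-a|^2)^{-1}$ and $\Psi=Ah^{2/(q-1)}$ in $B_R(a)$. Then $|\nabla\Psi|\leq Ch\Psi$ and $\Delta\Psi\leq Ch^2\Psi$. At a positive maximum of $z-\phi-c_2-\Psi$ we would have $\Psi\leq z$ and
$$
c_1z^q\leq\CA\Psi\leq C\left(A^{1-q}+A^{\frac{1-q}2}\right)z^q,
$$
which is impossible for large $A$. Hence $z(a)\leq\phi(a)+c_2+AR^{-2/(q-1)}$. Since $K_1<K$ and $\rho$ is bounded, this implies \eqref{G}.
\end{proof}

\begin{corollary}\label{superq}
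If $q>2$, then $\CS=\{0\}$.
\end{corollary}

\begin{proof}
The function $t^{-1/(q-1)}$ is integrable at $0$. We integrate \eqref{G} along the inward normal from any point of $\pa\Om\mz$, as long as $u\leq1$. This gives $u\leq C\rho^{(q-2)/(q-1)}$ on this normal for $\rho\leq t_1$, with $C$ and $t_1$ independent of the point. By continuity the same holds on the normal from $0$. Thus $u\in C(\overline\Om)$ vanishes on $\pa\Om$, and $u=0$.
\end{proof}

For $q_*<q\leq2$ we set
$$
\Lambda(t)=t^{-\beta}\ \text{ if }q<2,\qquad\Lambda(t)=\ln\frac{3\,{\rm diam}\,\Om}{t}\ \text{ if }q=2 .
$$
Thus $-\Lambda'$ is a positive multiple of $t^{-1/(q-1)}$. If $p\leq q\leq 2$, the right-hand side of \eqref{G} is at most linear in $u$. Gronwall's lemma, applied in the interior and then along the normals, shows that every nonnegative solution in $\Om$ satisfies
\begin{equation}\label{Gron}
u\leq C(1+u(x_0))\Lambda(\rho)\qquad\text{if }p\leq q\leq2 .
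\end{equation}

\begin{lemma}\label{Carl}
Let $q_*<q\leq2$ and $A>0$. There exists $A'$ with the following property. If $\delta\geq0$ and $u\in C^1(\overline\Om\setminus\overline B_\delta)$ is a solution in $\Om$ which vanishes on $\pa\Om\setminus\overline B_\delta$ and satisfies $0\leq u\leq A\Lambda(\rho)$, then
$$
u(x)\leq A'\Lambda(|x|)\qquad\text{for }|x|>2\delta .
$$
Here $\overline B_0=\{0\}$. If $q=2$ we also have $\int_\Om e^{Mu}dx\leq A'$.
\end{lemma}

\begin{proof}
{\it The case $q<2$.} Suppose that $|x_n|^\beta u_n(x_n)\to\infty$ for such solutions $u_n$, with $|x_n|>2\delta_n$. Put $d_n(x)=\frac12|x_n|-|x-x_n|$, let $y_n$ maximize $d_n^\beta u_n$ on $\overline\Om\cap\{d_n\geq0\}$, and set $\ell_n=u_n(y_n)^{-1/\beta}$. Then $\ell_n/d_n(y_n)\to0$, $\ell_n\to0$ and $\rho(y_n)\leq A^{1/\beta}\ell_n$. The functions $v_n(x)=\ell_n^\beta u_n(y_n+\ell_nx)$ satisfy
$$
v_n(0)=1,\qquad v_n(x)\leq\left(1-\ell_n|x|/d_n(y_n)\right)^{-\beta}\quad\text{for }\ell_n|x|<d_n(y_n).
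$$
By (F1) a subsequence converges to a solution of $-\Delta V=M|\nabla V|^q$ in a half-space, which vanishes on its boundary and satisfies $V\leq V(0)=1$. This contradicts the strong maximum principle.\smallskip

\noindent{\it The case $q=2$.} The function $h=e^{Mu}$ satisfies $\Delta h=Mu^ph$. Let $\varphi>0$ be a first Dirichlet eigenfunction of $\Om$, with eigenvalue $\lambda_1$, and $F(t)=\int_{\{\varphi>t\}}h\,dx$. Since $\varphi u^p\leq C$, the coarea and Green formulas give, for $0<t\leq t_0$,
$$
-F'(t)\leq C\int_{\{\varphi=t\}}h|\nabla\varphi|\,dS=C\int_{\{\varphi>t\}}\left(M(\varphi-t)u^p+\lambda_1\varphi\right)h\,dx\leq CF(t).
$$
Hence $\int_\Om h\,dx\leq CF(t_0)\leq C$. The extension of $h-1$ by zero is subharmonic in $\R^N\setminus\overline B_\delta$. Therefore $h(x)-1\leq C|x|^{-N}$ for $|x|>2\delta$.
\end{proof}

\section{The limit problem and its separable solutions}

In this section $q<2$. We denote by $\CH$ the set of nonnegative solutions $U\in C^2(\overline{\HS}\mz)$ of \eqref{E0} such that $|x|^\kappa U$ is bounded. It is invariant under $T_\ell$. By (F1), $|x|^{\kappa+1}|\nabla U|$ is bounded and $\{T_\ell[U]\}_{\ell>0}$ is relatively compact in $\CH$. We write $x=(x',x_N)$, $r=|x|$ and $x_N=r\cos\theta$. A function of $(r,\theta)$ is called axially symmetric, and the {\it axis} is the half-line $\theta=0$.

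\subsection{Symmetry and nodal domains}

\begin{lemma}\label{sym}
Every $U\in\CH$ is axially symmetric and nonincreasing in $|x'|$.
\end{lemma}

\begin{proof}
We use Alexandrov's reflection. Let $e\perp e_N$ be a unit vector, $\lambda>0$, and let $x^\lambda$ be the reflection of $x$ in $\{x\cdot e=\lambda\}$. The function $U(x)-U(x^\lambda)$ has a nonpositive upper limit at infinity and at every boundary point of $\HS\cap\{x\cdot e>\lambda\}$, including $2\lambda e$. Hence it is nonpositive in this set. This gives the monotonicity, and the symmetry follows as $\lambda\to0$.
\end{proof}

\begin{lemma}\label{UC}
Let $w$ be an axially symmetric solution of $Lw=0$ in $\HS$, where $L$ has locally H\"older continuous coefficients. If $w$ vanishes on the axis, then $w=0$.
\end{lemma}

\begin{proof}
Otherwise $w$ vanishes at $e_N$ to a finite order $d$ by \cite{Ar}. By \cite{Be}, $w(e_N+y)=Q(y)+o(|y|^d)$, where $Q\neq0$ is a homogeneous harmonic polynomial of degree $d$. It is axially symmetric and $Q(e_N)=0$. But a nonzero zonal harmonic does not vanish at its pole.
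\end{proof}

The next lemma is the basis of all the ordering results.

\begin{lemma}\label{nodal}
Let $D\in C^2(\HS)\cap C(\overline{\HS}\mz)$ be an axially symmetric solution of $LD=0$ which tends to $0$ at infinity and is negative on $\pa\HS\mz$. Assume that
\begin{equation}\label{int}
\{\theta\in[0,\tfrac\pi2]:D(r,\theta)<0\}\ \text{ is an interval for all small }r.
\end{equation}
Then neither of the following situations can occur:\smallskip

(a) $D(r_1,0)<0<D(r_2,0)$ for some $r_1<r_2$,

(b) $D(r,\theta_1)<0<D(r,\theta_2)$ for some $\theta_1<\theta_2$ and all large $r$.
\end{lemma}

\begin{proof}
We regard $D$ as a function on the strip $(0,\infty)\times[0,\frac\pi2]$. Every component of $\{D>0\}$ contains points with arbitrarily small $r$. Otherwise $D$ would attain its supremum over the component at a point of $\HS$, contrary to the strong maximum principle. Every component of $\{D<0\}$ meets the side $\theta=\frac\pi2$. Otherwise it would contain points with arbitrarily small $r$ for the same reason, and \eqref{int} would connect them to that side.

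Assume (a). There is a path $\Gamma_-$ in $\{D<0\}$ from $(r_1,0)$ to the side $\theta=\frac\pi2$. Choose $\ep>0$ such that $r>\ep$ on $\Gamma_-$. There is a path $\Gamma_+$ in $\{D>0\}\cap\{r\geq\ep\}$ from $(r_2,0)$ to $\{r=\ep\}$. For large $R$ both paths lie in the rectangle $[\ep,R]\times[0,\frac\pi2]$, and their endpoints alternate on its boundary. Hence they meet, which is absurd.

Under (b) we construct $\Gamma_-$ and $\Gamma_+$ in the same way from $(r_0,\theta_1)$ and $(r_0,\theta_2)$, with $r_0$ large. We then choose $R$ and prolong the paths along $\theta=\theta_1$ and $\theta=\theta_2$ up to $r=R$. The endpoints again alternate.
\end{proof}

\begin{lemma}\label{transl}
If $U_1,U_2\in\CH$ are positive and $h>0$, then $D=U_1-U_2(\cdot+he_N)$ satisfies the assumptions of Lemma \ref{nodal}.
\end{lemma}

\begin{proof}
Only \eqref{int} needs a proof. The maximum $m(r)$ of $U_1$ on $\{|x|=r\}$ is nonincreasing. It tends to infinity as $r\to0$, since otherwise a limit $V$ in (F2) would attain its supremum in $\HS$. By (F2) there exist $\theta_0<\frac\pi2$ and $c_3>0$ such that, for small $r$,
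$$
U_1(r,\theta)\geq c_3m(r)\ \text{ on }[0,\theta_0],\qquad\pa_\theta U_1(r,\theta)\leq-c_3m(r)\ \text{ on }[\theta_0,\tfrac\pi2].
$$
The function $U_2(\cdot+he_N)$ and its gradient are bounded. Hence, for small $r$, $D(r,\cdot)$ is positive on $[0,\theta_0]$ and decreasing on $[\theta_0,\frac\pi2]$.
\end{proof}

\subsection{Separable solutions}

Put $F_U(t)=e^{\kappa t}U(e^te_N)$ for $U\in\CH$, and $\Sigma=\{\om(e_N):\om\text{ is a profile}\}$.

\begin{proposition}\label{half}
(i) If $U_1,U_2\in\CH$, then $F_{U_1}-F_{U_2}$ does not change sign.\smallskip

\noindent(ii) If $U\in\CH$, then $F_U$ is monotone and $\lim_{t\to\infty}F_U(t)\in\Sigma$. If $F_U$ is constant, then $U=U_\om$ for some profile $\om$.\smallskip

\noindent(iii) Any two profiles are ordered. If $q\neq q_*$, at most one is positive.\smallskip

\noindent(iv) $\Sigma$ is compact and has empty interior.
\end{proposition}

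\begin{proof}
(i) Otherwise both functions are positive and, after exchanging them if necessary, $U_1-U_2$ is negative at $r_1e_N$ and positive at $r_2e_N$ with $r_1<r_2$. The same is true of $U_1-U_2(\cdot+he_N)$ for small $h$, contrary to Lemmas \ref{nodal} and \ref{transl}.\smallskip

\noindent(ii) By (i) and scaling, $F_U(\cdot+2^{-n})-F_U$ has a constant sign for each $n$. One of the two signs occurs for infinitely many $n$, hence $F_U$ is monotone. If $F_U$ is constant, $T_\ell[U]-U$ vanishes on the axis, and $T_\ell[U]=U$ by Lemma \ref{UC}. For general $U$, we apply this to a limit point of $T_\ell[U]$ as $\ell\to\infty$.\smallskip

\noindent(iii) If $\om_1-\om_2$ changes sign, we may assume that it is negative at $\theta_1$ and positive at $\theta_2>\theta_1$. Since
$$
U_{\om_1}-U_{\om_2}(\cdot+e_N)=r^{-\kappa}(\om_1-\om_2+o(1))\quad\text{as }r\to\infty,
$$
situation (b) of Lemma \ref{nodal} occurs, which is impossible.

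Let now $\om_1\leq\om_2$ be distinct positive profiles. By the strong maximum principle and Hopf's lemma, $1<\tau_1:=\inf\frac{\om_2}{\om_1}\leq\tau_2:=\sup\frac{\om_2}{\om_1}<\infty$. If $q>q_*$, then $\tau_1U_{\om_1}$ is a strict subsolution below $U_{\om_2}$. If $q<q_*$, then $\tau_2U_{\om_1}$ is a strict supersolution above $U_{\om_2}$. In each case the same two principles contradict the definition of $\tau_1$ or $\tau_2$.\smallskip

\noindent(iv) By (iii) we may assume $q=q_*$. Since $q<p$, evaluating \eqref{prof} at a maximum point gives a uniform bound on the profiles, and $\Sigma$ is compact. A profile solves
\begin{equation}\label{ode}
\om''+(N-2)\cot\theta\,\om'=f(\om,\om'),\qquad\om(0)=a,\quad\om'(0)=0,
\end{equation}
where $f(s,t)=\alpha(N-2-\alpha)s+|s|^{p-1}s-M(\alpha^2s^2+t^2)^{q/2}$. Let $0<\bar a\in\Sigma$. The corresponding profile has $\om'(\frac\pi2)<0$. Hence, for $a$ near $\bar a$, the solution of \eqref{ode} has a first zero $\Theta(a)$ near $\frac\pi2$, and $a\in\Sigma$ if and only if $\Theta(a)=\frac\pi2$.

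The function $\Theta$ is analytic near $\bar a$. Indeed, $f$ is analytic for $s>0$. The implicit function theorem, applied to the Volterra system
$$
\om(\theta)=a+\int_0^\theta\om'dt,\qquad\om'(\theta)=\int_0^\theta\left(\frac{\sin t}{\sin\theta}\right)^{N-2}f(\om,\om')\,dt,
$$
gives analytic dependence on $a$ on $[0,\frac\pi2-\ep]$. Near $\frac\pi2$, where $\om'<0$, we take $\om$ as the independent variable. Then $(\theta,\om')$ solves a system whose right-hand side is continuous in $\om$ and holomorphic in the unknowns. Its value at $\om=0$ is an analytic function of its value at a fixed small level $\om>0$, hence of $a$.

If $\Sigma$ contained a nontrivial interval, we could take for $\bar a$ the right endpoint of a maximal one. Then $\Theta=\frac\pi2$ in a full neighbourhood of $\bar a$, a contradiction.
\end{proof}

\subsection{The linearized equation}

Let $\om$ be a positive profile, $U=U_\om$, $\nu=\kappa+\frac12$ and
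$$
L_\om=-\Delta-qb_0|\nabla U|^{q-2}\nabla U\cdot\nabla+pa_0U^{p-1}.
$$
Let $X_\om$ be the space of solutions $w\in C^2(\overline{\HS}\mz)$ of $L_\om w=0$ which vanish on $\pa\HS\mz$ and satisfy $|w|\leq C\max\{1,r^{-\nu}\}$ for some $C$. It is invariant under dilations.

\begin{proposition}\label{Liou}
The dimension of $X_\om$ is at most one, and no element of $X_\om$ changes sign.
\end{proposition}

\begin{proof}
Let $w\in X_\om$. By Schauder estimates, $|D^jw|\leq Cr^{-\nu-j}$ for $j\leq2$ and $r\leq1$. Moreover $w\to0$ at infinity. Otherwise take $|x_n|\to\infty$ along which $|w|$ tends to its upper limit. A limit of $w(|x_n|\,\cdot)$ would then violate the strong maximum principle.\smallskip

\noindent{\it Step 1: $w$ is axially symmetric.} The function
$$
Z_1=-\pa_1U=\frac{x_1}{|x'|}\,r^{-\kappa-1}\chi(\theta)
$$
solves $L_\om Z_1=0$ and vanishes on $\pa G\mz$, where $G=\{x_1>0,\ x_N>0\}$. It is nonnegative in $G$ by Lemma \ref{sym}, and it is not identically zero. The strong maximum principle and Hopf's lemma at $e_N$ and $e_1$ give $\chi\geq c_4\sin\theta\cos\theta$, that is $Z_1\geq c_4x_1x_Nr^{-\kappa-3}$ in $G$.

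The function $\tilde w(x)=w(x)-w(-x_1,x_2,\dots,x_N)$ solves the same equation and vanishes on both faces of $G$. The derivative bounds give $|\tilde w|\leq Cx_1x_Nr^{-\nu-2}$ for $r\leq1$. Since $\nu<\kappa+1$, for every $t>0$ we have $|\tilde w|\leq tZ_1$ near $0$, hence in $G$. Thus $\tilde w=0$. The same argument applies in every horizontal direction.\smallskip

\noindent{\it Step 2: the vertical derivative of $U$.} The function $Z=\pa_NU=r^{-\kappa-1}\xi(\theta)$ solves $L_\om Z=0$, and $\xi(0)<0<\xi(\frac\pi2)$. Since $\xi$ solves a linear second order equation on $(0,\frac\pi2)$, its zeros are simple. As $r\to\infty$,
$$
U-U(\cdot+e_N)=-r^{-\kappa-1}(\xi+o(1)).
$$
By Lemmas \ref{nodal} and \ref{transl} there are no $\theta_1<\theta_2$ with $\xi(\theta_1)>0>\xi(\theta_2)$. Hence $\xi$ has exactly one zero.

For $t>0$ put $D=w-tZ$. Then $r^{\kappa+1}D(r,\cdot)\to-t\xi$ in $C^1([0,\frac\pi2])$ as $r\to0$, so that \eqref{int} holds. Thus $D$ satisfies all the assumptions of Lemma \ref{nodal}.\smallskip

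\noindent{\it Step 3: conclusion.} Situation (a) is excluded for $\pm w-tZ$. Letting $t\to0$ we find that $w$ does not change sign on the axis. By Lemma \ref{UC}, restriction to the axis is injective on $X_\om$. A vector space of functions of dimension at least two contains a function which changes sign. Hence $\dim X_\om\leq1$.

If $w\neq0$, each $w(\ell\,\cdot)$ is therefore a multiple of $w$, and $w=r^{-\lambda}\psi(\theta)$ with $\lambda\leq\nu<\kappa+1$. If $\psi$ changed sign, situation (b) would occur for $w-Z$ or for $-w-Z$.
\end{proof}

\section{Classification of the singular solutions}

\subsection{Solutions with scale invariant growth}

Fix a function $g$, harmonic in $\Om$ near $0$ and vanishing on $\pa\Om$ near $0$, with $\nabla g(0)=e_N$. A multiple of a Green function has these properties.

\begin{lemma}\label{flux}
Let $w\in C^2(\overline\Om\mz)$ be a positive solution of $Lw=0$ in $\Om$ which vanishes on $\pa\Om\mz$, and assume $|x||b|+|x|^2c\to0$ as $x\to0$. Then there exists a positive function $J(r)=r^{o(1)}$ such that, as $r\to0$,
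\begin{equation}\label{J}
\frac{r^{N-1}w(r\,\cdot)}{J(r)}\to P,\qquad J'(r)=-\frac2{|S^{N-1}|}\int_{\Om\cap\pa B_r}g\,\Delta w\,dS .
\end{equation}
If $|x||b|+|x|^2c=O(|x|^\ep)$ for some $\ep>0$, then $J$ has a finite positive limit at $0$.
\end{lemma}

\begin{proof}
By (F2), any limit of $w(r\,\cdot)/w(re_N)$ is a positive harmonic function vanishing on $\pa\HS\mz$, hence a combination of $P$ and $x_N$. It is bounded at infinity since $m_w$ is nonincreasing, so it equals $P$. Thus $k(r)=r^{N-1}w(re_N)$ satisfies $k(\lambda r)/k(r)\to1$ uniformly for $\lambda\in[\frac12,1]$, and $k(r)=r^{o(1)}$. Set
$$
J(r)=\frac2{|S^{N-1}|}\int_{\Om\cap\pa B_r}(w\,\pa_rg-g\,\pa_rw)\,dS .
$$
Since $N\int_{S^{N-1}_+}\sigma_N^2dS=\frac12|S^{N-1}|$, we have $J/k\to1$. The expression of $J'$ is Green's formula. Under the last assumption it gives $|J'|\leq Cr^{\ep-1}J$, so that $\ln J$ converges.
\end{proof}

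\begin{proposition}\label{conv}
Let $q<2$ and let $u\in\CS$ be such that $|x|^\kappa u$ is bounded. Then $T_\ell[u]\to U_\om$ as $\ell\to0$, for some profile $\om$. If $\om=0$ and $u>0$, then (iii) or (iv) of Theorem \ref{T3} holds.
\end{proposition}

\begin{proof}
{\it Step 1: convergence.} By (F1) the family $T_\ell[u]$ is relatively compact, and its limits as $\ell\to0$ belong to $\CH$. Put $f(t)=e^{\kappa t}u(e^te_N)$ and suppose that $f$ has no limit at $-\infty$. By Proposition \ref{half}-(iv) there is a nontrivial interval $[a_1,a_2]$, disjoint from $\Sigma$, which lies strictly between the lower and the upper limit of $f$.

There exist $t_n<s_n\to-\infty$ with $f(t_n)=a_1$, $f(s_n)=a_2$ and $a_1\leq f\leq a_2$ on $[t_n,s_n]$. Along a subsequence $f(t_n+\cdot)\to F_{U_1}$ locally uniformly, with $U_1\in\CH$. The sequence $s_n-t_n$ is bounded, since otherwise $a_1\leq F_{U_1}\leq a_2$ on $[0,\infty)$, contrary to Proposition \ref{half}-(ii). Hence $F_{U_1}(0)=a_1$ and, by monotonicity, $F_{U_1}(t)\geq a_2$ for large $t$. The crossings from $a_2$ to $a_1$ give in the same way $U_2\in\CH$ with $F_{U_2}(0)=a_2$ and $F_{U_2}(t)\leq a_1$ for large $t$. This contradicts Proposition \ref{half}-(i).

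Thus $f$ has a limit $a$, and $F_U\equiv a$ for every limit point $U$. By Lemma \ref{UC} and Proposition \ref{half}-(ii), $U$ is unique and separable.\smallskip

\noindent{\it Step 2: the case $\om=0$.} Lemma \ref{flux} applies to $u$, with $b=-M|\nabla u|^{q-2}\nabla u$ and $c=u^{p-1}$. Since $u(re_N)=r^{1-N+o(1)}$, we have $\kappa\geq N-1$.

If $\kappa>N-1$, that is $p<p_c$ and $q<q_c$, then \eqref{J} gives $|x||b|+|x|^2c=O(|x|^\ep)$ for some $\ep>0$, and (iii) holds.

If $\kappa=N-1$, then $J(r)\to0$ because $\om=0$. By \eqref{J},
$$
rJ'=(B+o(1))\,r^{N+1-Nq}J^q-(c_5+o(1))\,r^{N+1-(N-1)p}J^p,
$$
with $B$ given by \eqref{B}. Either $p=p_c$ and $q<q_c$, or $p\leq p_c$ and $q=q_c$. In the first case the second term dominates and $J'<0$ near $0$, which is incompatible with $0<J\to0$. In the second case the first term dominates: we use $J=r^{o(1)}$ if $p<p_c$, and $J\to0$, $q<p$ if $p=p_c$. Then $r(J^{-1/N})'\to-B/N$, which gives (iv).
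\end{proof}

\begin{proposition}\label{order}
Let $q<2$. Any two elements $u_1,u_2$ of $\CS$ such that $|x|^\kappa u_i$ is bounded are ordered.
\end{proposition}

\begin{proof}
Assume $w=u_1-u_2\neq0$. It suffices to find $r_n\to0$ such that positive multiples of $w(r_n\,\cdot)$ converge to a nonzero function $V$ of constant sign which solves an equation of the form \eqref{L}. Indeed, by the strong maximum principle and Hopf's lemma, $w$ then has the sign of $V$ on $\Om\cap\pa B_{r_n}$ for large $n$, hence in $\Om\setminus B_{r_n}$.

If $u_1$ and $u_2$ have different profiles, Proposition \ref{half}-(iii) allows us to take $V=U_{\om_1}-U_{\om_2}$.

Suppose that they have the same profile $\om$. Put $\nu=\kappa+\frac12$ if $\om>0$, and $\nu=N-\frac12$ if $\om=0$. By Proposition \ref{conv}, $r^\nu m_w(r)\to0$ in both cases. Let $r_n$ maximize this function on $(0,\frac1n]$ and set $w_n=w(r_n\,\cdot)/m_w(r_n)$. Since $m_w$ is nonincreasing,
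$$
|w_n(x)|\leq\max\{1,|x|^{-\nu}\},\qquad\max_{|x|=1}|w_n|=1 .
$$
By \eqref{bc}, the coefficients $r_nb(r_n\,\cdot)$ and $r_n^2c(r_n\,\cdot)$ converge locally uniformly to those of $L_\om$ if $\om>0$, and to zero if $\om=0$. Hence a subsequence of $w_n$ converges to some $V\neq0$. If $\om>0$, then $V\in X_\om$, and it has a constant sign by Proposition \ref{Liou}. If $\om=0$, the odd extension of $V$ is harmonic in $\R^N\mz$, bounded at infinity and $o(|x|^{-N})$ at $0$. It is therefore a multiple of $P$.
\end{proof}

The next result requires no flatness of $\pa\Om$, and it applies at the threshold $M=M^*$.

\begin{proposition}\label{exist}
Let $q\leq q_*$. If $\om$ is a positive profile, then the profile of $\overline u$ is at least $\om$.
\end{proposition}

\begin{proof}
Here $\kappa=\alpha$. Put $\ep_0=1$ if $q=q_*$ and $\ep_0=\min\{1,(q-1)(\beta-\alpha)\}$ if $q<q_*$. Since $\dim X_\om\leq1$, we can choose a positive $\mu\in(\alpha-\ep_0,\alpha)$ such that $X_\om$ contains no nonzero function homogeneous of degree $-\mu$. The Fredholm alternative gives $\psi\in C^2(\overline{S^{N-1}_+})$, vanishing on $\pa S^{N-1}_+$, such that
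$$
L_\om(r^{-\mu}\psi)=-r^{-\mu-2}.
$$
Set $V_0=U_\om+r^{-\mu}\psi$. The nonlinear terms are $C^1$, so $\CL_0V_0=-(1+o(1))r^{-\mu-2}$ as $r\to0$. For $V=V_0\circ\Phi^{-1}$ we have
$$
(\CL V)\circ\Phi=\CL_0V_0+O(r^{-\alpha-2+\ep_0})<0\quad\text{near }0 .
$$
Lemma \ref{KO} gives $\overline u\geq V-C$ near $0$, and the claim follows.
\end{proof}

\subsection{The case $\frac{2p}{p+1}<q\leq2$}

In this range we say that $u\in\CS$ has a {\it strong singularity} if $u/\Lambda(\rho)$ is unbounded in $\Om$. By \eqref{Gron} this requires $q<p$. Any other element of $\CS$ satisfies $u\leq C\Lambda(|x|)$ by Lemma \ref{Carl}, and Section 4.1 applies to it if $q<2$.

\begin{lemma}\label{nontriv}
If $q<p$, then $\overline u$ has a strong singularity. If $q\geq p$, then for every $a>0$ there exists $u\in\CS$ with $u(x_0)=a$.
\end{lemma}

\begin{proof}
Since $p\beta<q(\beta+1)$, there is $s>\beta$ such that $ps<q(s+1)$. We also have $s+2<q(s+1)$. The gradient of
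$$
V(x)=|x|^{-s}\left(\frac{x_N}{|x|}-\frac12\right)
$$
does not vanish, so $|\nabla V|\geq c_6|x|^{-s-1}$. Hence, for small $R$, $\CL V\leq0$ in $B_{2R}\mz$, and $x_N\leq|x|/4$ on $\pa\Om\cap B_R$. Note that $V(te_N)/\Lambda(t)\to\infty$ as $t\to0$. If $q<p$ we conclude by Lemma \ref{KO}.

Let $q\geq p$ and let $\delta>0$ be small. Let $u_{\delta,t}$ solve \eqref{E} in $\Om$ with boundary data $t\chi_\delta$, where $\chi_\delta\geq0$ is smooth, supported in $B_\delta$ and equal to $1$ in $B_{\delta/2}$. For small $h>0$ the function $V(\cdot+he_N)$ is bounded in $\Om\cap B_R$ and nonpositive on $\pa\Om\cap(B_R\setminus B_{\delta/2})$. Hence $u_{\delta,t}\geq V(\cdot+he_N)-C$ in $\Om\cap B_R$ for large $t$, with $C$ independent of $h$. Thus $\lim_{t\to\infty}u_{\delta,t}\geq V-C$, and \eqref{Gron} forces $u_{\delta,t}(x_0)\to\infty$.

By the maximum principle $u_{\delta,t}$ is continuous in $t$, so $u_{\delta,t}(x_0)=a$ for some $t=t(\delta)$. By \eqref{Gron}, Lemma \ref{Carl} and (F1), these functions converge to the required solution along a sequence $\delta\to0$.
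\end{proof}

\begin{lemma}\label{lower}
Assume that $u\in\CS$ has a strong singularity, and let $\mu>1$ satisfy $\beta\mu<\gamma$. Then $|x|^\gamma u(x)\to\om_0$ as $x\to0$ in the set $\{\rho(x)\geq|x|^\mu\}$.
\end{lemma}

\begin{proof}
The upper bound is in Lemma \ref{KO}. We recall that $\frac pq=1+\frac1\gamma$.\smallskip

\noindent{\it Step 1: the normal at $0$.} Put $\tilde u=u-c_7\Lambda(\rho)$ with $c_7$ large. Since $\beta<\gamma$, we have $\Lambda(t)^{p/q}=o(t^{-1/(q-1)})$ as $t\to0$. By \eqref{G} there is $t_1>0$ such that, on $\{\tilde u>0,\ \rho\leq t_1\}$,
$$
\nabla\rho\cdot\nabla\tilde u\geq-Ku^{\frac pq}+\rho^{-\frac1{q-1}}\geq-C\tilde u^{\frac pq},\qquad\text{hence}\quad\nabla\rho\cdot\nabla\tilde u^{-\frac1\gamma}\leq C .
$$
By assumption there are $x_n\to0$ with $\tilde u(x_n)\to\infty$. We integrate inwards along the normal through $x_n$ and let $n\to\infty$. This gives $u(te_N)\geq(Ct)^{-\gamma}$ for $0<t\leq t_1$.\smallskip

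\noindent{\it Step 2: the other points.} Fix $\ep>0$ and $K>M^{-1/q}$. We join $\ep|x|e_N$ to $x+\ep|x|\nabla\rho(x)$, and this point to $x$, by two segments. Their total length is at most $(1+3\ep)|x|$, and $\rho\geq\ep|x|/2$ on the first one if $|x|$ is small. Let $I(s)$ be the integral of the last term of \eqref{G} along this path, up to arclength $s$. If $\rho(x)\geq|x|^\mu$, then
$$
I(s)\leq C_\ep|x|^{-\beta}+C\Lambda(\rho(x))=o(|x|^{-\gamma}).
$$
Along the path, $F=u+I$ satisfies $F'\geq-KF^{p/q}$, that is $(F^{-1/\gamma})'\leq K/\gamma$. By Step 1,
$$
u(x)+o(|x|^{-\gamma})\geq\left(C\ep+(1+3\ep)K/\gamma\right)^{-\gamma}|x|^{-\gamma},
$$
with $C$ independent of $\ep$ and $K$. We let $x\to0$, and then $\ep\to0$ and $K\to M^{-1/q}$.
\end{proof}

\begin{proposition}\label{strong}
If $q<p$, then $\overline u$ is the only element of $\CS$ with a strong singularity.
\end{proposition}

\begin{proof}
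Let $u_1,u_2$ have a strong singularity and set $w=u_1-u_2$. By convexity of $\xi\mapsto|\xi|^q$,
$$
Lw\leq0,\qquad\text{where }L=-\Delta-qM|\nabla u_1|^{q-2}\nabla u_1\cdot\nabla+c
$$
and $c$ is as in \eqref{bc}. We construct a positive supersolution of $L$ which grows faster than $w$ at $0$.

The inequality $(p-1)\gamma>2$ is equivalent to $\beta((p-1)\gamma-1)<\gamma$. Hence we can fix $\mu>1$ and $\tau\in(0,1)$ such that
\begin{equation}\label{mu}
\beta\mu<\gamma,\qquad(\mu-1)(1-\tau)>(p-1)\gamma-2 .
\end{equation}
Since $q<p$, we can also fix $\lambda>1$ with $1+p(\lambda-1)>\lambda^q$. With $E$ given by \eqref{eik} and $\eta>0$ small, set
$$
W=\lambda E\left(1-\eta\left(\rho/|x|\right)^{1+\tau}\right),\qquad Y=W-u_1 .
$$
By Lemma \ref{KO}, $c_8E\leq Y\leq\lambda E$ near $0$. Since $M|\nabla E|^q=E^p$ and $|x|^{-\gamma-2}=o(E^p)$, we have
$$
M|\nabla W|^q\leq(1+C\eta)\lambda^qE^p,\qquad-\Delta W=H+o(E^p),
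$$
where $H=\lambda\eta\tau(1+\tau)|x|^{-2}(\rho/|x|)^{\tau-1}E>0$. The equation for $u_1$ and Young's inequality give
\begin{align*}
LY&=-\Delta W+u_1^p+cY+M\left((q-1)|\nabla u_1|^q-q|\nabla u_1|^{q-2}\nabla u_1\cdot\nabla W\right)\\
&\geq H+u_1^p+cY-\left((1+C\eta)\lambda^q+o(1)\right)E^p+\eta(q-1)M|\nabla u_1|^q .
\end{align*}
In the set $\{\rho\leq|x|^\mu\}$ we have $H/E^p\to\infty$ by \eqref{mu}. In the set $\{\rho\geq|x|^\mu\}$, Lemma \ref{lower} gives
$$
u_1^p+cY\geq\left(1+p(\lambda(1-\eta)-1)-o(1)\right)E^p .
$$
Fixing $\eta$ small and then $R$ small, we obtain $LY\geq c_9(E^p+|\nabla u_1|^q)$ in $\Om\cap B_R$.

For $0<\ep<1$,
$$
|x|^\ep L(|x|^{-\ep}Y)\geq LY-C\ep\left(|x|^{-\gamma-2}+|x|^{-1}|\nabla u_1|+|x|^{-\gamma-1}|\nabla u_1|^{q-1}\right).
$$
By Young's inequality the bracket is at most $C(E^p+|\nabla u_1|^q)$, because $\frac q{q-1}<q(\gamma+1)=p\gamma$. Thus $|x|^{-\ep}Y$ is a supersolution for small $\ep$. As $w\leq CE$, the maximum principle gives
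$$
w\leq t|x|^{-\ep}Y+\max_{\overline\Om\cap\pa B_R}w_+\quad\text{in }\Om\cap B_R,\ \text{ for all }t>0 .
$$
Hence $w_+$ attains its supremum over $\Om$ on $\pa B_R$, and $w\leq0$ by the strong maximum principle. Exchanging $u_1$ and $u_2$ ends the proof.
\end{proof}

\begin{lemma}\label{quad}
Let $q=2$. The elements of $\CS$ without a strong singularity are totally ordered, and the positive ones satisfy (v) of Theorem \ref{T3}.
\end{lemma}

\begin{proof}
The function $v=e^{Mu}-1$ satisfies $\Delta v=Mu^pe^{Mu}$, which belongs to $L^1_\rho(\Om)$ by Lemma \ref{Carl}. Hence \eqref{rep} holds. Let $v_1,v_2$ be two such functions, with $k_1\leq k_2$. Then $(v_1-v_2)_+$ is subharmonic and bounded by the potential $\mathbb G_\Om[\Delta v_2]$, so it vanishes. Finally, if $u>0$, Lemma \ref{flux} applies to $v$ with $b=0$ and $c=Mu^p/(1-e^{-Mu})\leq C\Lambda(|x|)^p$. This gives (v).
\end{proof}

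\subsection{Proofs of the main results}

We first determine when a positive profile exists. Multiplying \eqref{prof} by $\sigma_N$ and integrating, we get
$$
\int_{S^{N-1}_+}\left((\kappa+1)(N-1-\kappa)\om+a_0\om^p-b_0\left(\kappa^2\om^2+|\nabla'\om|^2\right)^{q/2}\right)\sigma_N\,dS=0 .
$$
So there is none if $q_*<q\leq q_c$, or if $q<q_*$ and $p\geq p_c$. When $q\leq q_*$, large constants are supersolutions of \eqref{prof}. A multiple of $\sigma_N$ is a subsolution if $p<p_c$, if $(p,q)=(p_c,q_c)$, or if $q=q_*$ and $M$ is large. In these three cases a positive profile exists, see \cite{GV} and \cite[Theorem 1.9]{BGV}. The remaining case is the following.

\begin{lemma}\label{thr}
Let $p>p_c$ and $q=q_*$. The set of $M>0$ for which a positive profile exists is an interval $[M^*,\infty)$, with $M^*>m^{**}$.
\end{lemma}

\begin{proof}
The set is a nonempty half-line, because a profile for $M$ is a subsolution for larger values of $M$.

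Put $k=p\left(\frac M{p+1}\right)^{(p+1)/p}$. Young's inequality gives $M|\nabla U|^q\leq U^p+k|\nabla U|^2/U$, so $U_\om^{1+k}$ is subharmonic; this power substitution is taken from \cite{BGV}. The inequality $M\leq m^{**}$ means $\alpha(1+k)\leq N-1$, and then $r^{-\alpha(1+k)}\sigma_N$ is superharmonic. If $\om>0$, a multiple of this function touches $U_\om^{1+k}$ from above in $\HS$, since $\om^{1+k}/\sigma_N$ vanishes on $\pa S^{N-1}_+$. This is impossible by the strong maximum principle.

It remains to see that the set is closed. Let $\om_n$ be positive profiles for $M_n\to M$. They are uniformly bounded, so a subsequence converges to a profile. If the limit were zero, a subsequence of $U_{\om_n}/\max\om_n$ would converge to a positive harmonic function, homogeneous of degree $-\alpha$ and vanishing on $\pa\HS\mz$. This would force $\alpha=N-1$, that is $p=p_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-2]
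Property (R) holds for $q>2$ by Corollary \ref{superq}, and fails for $q_*<q\leq2$ by Lemma \ref{nontriv}. Let $q\leq q_*$. Conditions (iv) and (v) are exactly the cases in which there is no positive profile. In these cases a positive $u\in\CS$ would have the profile zero, by Lemma \ref{KO} and Proposition \ref{conv}. The same proposition would then give $p<p_c$ or $(p,q)=(p_c,q_c)$, which is excluded. Hence (R) holds. In the other cases $\overline u>0$ by Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $q\leq2$. If $q\leq q_*$, the set $\CS$ is totally ordered by Lemma \ref{KO} and Proposition \ref{order}. If $q>q_*$, the elements without a strong singularity are totally ordered by Lemma \ref{Carl} and Proposition \ref{order}, or by Lemma \ref{quad}. By Proposition \ref{strong} there is at most one other element, and it is the largest one. The strong maximum principle makes the ordering strict, so $u\mapsto u(x_0)$ is injective.

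Let $u\in\CS$ and $0<a<u(x_0)$. The solutions in $\Om_n$ with boundary data $tu$, $0\leq t\leq1$, lie between $0$ and $u$ and depend continuously on $t$. One of them takes the value $a$ at $x_0$. As $n\to\infty$ a subsequence converges to an element of $\CS$ with the same property. Hence the range is an interval containing $0$. It is identified by Theorem \ref{T1}-2 and Lemmas \ref{KO} and \ref{nontriv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $q\leq2$. If $q>q_*$ and $u$ has a strong singularity, then (i) holds by Lemma \ref{lower} and Proposition \ref{strong}. Otherwise we apply Proposition \ref{conv} if $q<2$, and Lemma \ref{quad} if $q=2$. The five behaviours exclude each other.

If $\max\{q_*,q_c\}<q<2$, then (iii), (iv) and (v) are impossible. By Theorem \ref{T2} there are positive solutions without a strong singularity, and they satisfy (ii). So a positive profile exists. It is unique by Proposition \ref{half}-(iii). The case $q_*<q\leq q_c$ was treated at the beginning of this subsection.
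\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-1]
By (F3), an element $u$ of $\CS$ has the properties required in (W) if and only if $u\in L^p_\rho(\Om)$ and $k=0$ in \eqref{rep}. In particular it suffices that
\begin{equation}\label{suff}
u\in L^p_\rho(\Om)\qquad\text{and}\qquad u(x)=o(|x|^{1-N}).
\end{equation}
By Corollary \ref{superq} we may assume $q\leq2$.\smallskip

\noindent{\it The case $q<p$.} Let $s=\max\{\alpha,\gamma\}$. The inequality $p\alpha<N+1$ means $p>p_c$, and $p\gamma<N+1$ means $q<\frac{(N+1)p}{N+1+p}$. Thus (i) holds if and only if either $ps<N+1$, or $p=p_c$ and $q<q_c$. In the first case $u\leq C|x|^{-s}$ with $s\leq ps-2<N-1$, and \eqref{suff} holds. In the second case $\CS=\{0\}$.

If (i) fails, then $ps\geq N+1$. Moreover $\overline u\geq c_{10}|x|^{-s}$ near $0$ in a cone around $e_N$. For $q>q_*$ this follows from Lemmas \ref{nontriv} and \ref{lower}. For $q\leq q_*$ we have $p<p_c$ or $(p,q)=(p_c,q_c)$, and it follows from Proposition \ref{exist}. Hence $\overline u\notin L^p_\rho(\Om)$.\smallskip

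\noindent{\it The case $p\leq q\leq2$.} Every $u\in\CS$ satisfies $u\leq C\Lambda(|x|)$. If $q\geq q_c$, then $p\beta<\beta+2\leq N+1$ and $u\in L^p_\rho(\Om)$. The second condition in \eqref{suff} is clear for $q>q_c$, and follows from Theorem \ref{T3}-(iv) for $q=q_c$. If $q<q_c$, there are positive elements of $\CS$ and they satisfy Theorem \ref{T3}-(iii). For them $\int_{\{\rho=\ep\}}u\,dS$ does not tend to $0$, and (W) fails.
\end{proof}

\subsection{Open problems}

\noindent{\it Problem 1.} Section 3 relies on the axial symmetry of the half-space. Does the ordering in Theorem \ref{T2} persist at the vertex of an arbitrary convex cone?\medskip

\noindent{\it Problem 2.} When $\max\{q_*,q_c\}<q<2$, a continuum of solutions has the same leading term $r^{-\beta}\om(\sigma)$. At which order do their expansions at $0$ differ?

\end{document}
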